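\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Picard's successive approximations for SDEs\\ with singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\hrulefill}
\vskip1mm\noindent{\bf Abstract}
We prove that Picard's iteration converges for stochastic differential equations with additive Brownian noise when the drift is only bounded and measurable. More generally, the drift may lie in $L^q([0,T];L^p(\R^d))$ with $p>d\vee2$, $q>2$ and $d/p+2/q\le1$, the critical case included. The convergence holds path by path. Outside one null set, for every starting point and every continuous initial guess that differs from the noise by a function of bounded variation, adapted or not, the error after $n$ iterations is at most $(n!)^{-\gamma+o(1)}$ with $\gamma=(1-d/p)/2$. For drifts in $L^q([0,T];\mathcal C_b^\alpha(\R^d))$ with $q>2/(1+\alpha)$, the same holds with $\gamma=(1+\alpha)/2$. Examples show that both exponents are optimal.
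\vskip1mm\noindent{\hrulefill}

\section{Introduction}\label{sec1}
Fix $T>0$, a Borel function $b:[0,T]\times\R^d\to\R^d$, and a $d$-dimensional standard Brownian motion $B$ on a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\PP)$ satisfying the usual conditions. This paper is about solving the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x+\int_0^tb(s,X_s)\,ds+B_t,\qquad t\in[0,T],
\end{equation}
by Picard's successive approximations
\begin{equation}\label{picard}
\hat X^{(0)}_t=x+B_t,\qquad \hat X^{(n)}_t=x+\int_0^tb(s,\hat X^{(n-1)}_s)\,ds+B_t .
\end{equation}
For Lipschitz $b$ this is It\^o's construction \cite{Ito}. In that case the iteration converges for every noise path, every $x$ and every initial guess, with error $C^n/n!$.

The equation itself is well posed far beyond the Lipschitz class. Zvonkin \cite{Zvo} and Veretennikov \cite{Ver} treated bounded measurable drifts, and Krylov and R\"ockner \cite{KR} treated $b\in L^q_tL^p_x$ with $d/p+2/q<1$. On the critical Ladyzhenskaya--Prodi--Serrin line $d/p+2/q=1$, strong solutions were obtained in \cite{BFGM} for almost every $x$, and by R\"ockner and Zhao \cite{RZ} for every $x$; see Krylov \cite{Kry25} for Morrey drifts. For bounded $b$, Davie \cite{Dav} proved that (\ref{sde}), read as an ordinary integral equation, has only one solution for almost every Brownian path. Shaposhnikov \cite{Sha} gave another proof of this path-by-path uniqueness, and Anzeletti, L\^e and Ling \cite{ALL} extended it to the Krylov--R\"ockner class.

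These theorems do not say whether (\ref{picard}) converges. Convergence is a stronger property than uniqueness: M\"uller \cite{Mul} found a continuous vector field whose equation has a unique solution and whose Picard iterates oscillate forever. In the stochastic setting the difficulty is that an iterate does not solve a closed equation. Together the iterates form a degenerate system, of growing dimension, driven by one $d$-dimensional noise.

Convergence is known when the drift keeps some spatial regularity. A fixed point argument based on stochastic sewing \cite{Le} was used by Gerencs\'er \cite{Ger} for smooth fractional noise. For Brownian noise, Wei, Hu, Lv and Yuan \cite[Theorem 1.5]{WHLY1} proved that (\ref{picard}) converges in every $L^r(\Omega)$ when $b\in L^q_t\mathcal C^\alpha_b$, $\alpha\in(0,1)$ and $q>2/(1+\alpha)$, which is the well-posedness class of Galeati and Gerencs\'er \cite{GG}. In \cite{WHLY2} the same authors obtained fractional-factorial bounds and almost sure convergence for a class of low-regularity growing drifts. For Brownian noise we know of no earlier convergence theorem for general bounded measurable or singular drifts.

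We show that the conclusion of the Picard--Lindel\"of theorem survives for such drifts, up to and including the critical line. It holds for almost every noise path, simultaneously for all starting points and initial guesses. We also determine the power of $n!$ in the error.

\subsection{Setup and notation}\label{sec1.1}
The following conventions are used below.

$\bullet$ $D(z,R)$ is the open ball with centre $z$ and radius $R$. We write $g_t$ for the density of $N(0,t\,\Id)$, $P_tf=g_t*f$ and $\E^t=\E[\,\cdot\,|\mathcal F_t]$. The norm $\|\cdot\|_{L^r}$ of a random variable is that of $L^r(\Omega)$, and $\|\cdot\|_\infty$ is the supremum norm.

$\bullet$ $\mathcal C^\alpha_b$ is the space of bounded $\alpha$-H\"older functions. We use the uniformly local norms
\[
\|h\|_{\tilde L^p}=\sup_{z\in\R^d}\|h\|_{L^p(D(z,1))},\qquad
\|f\|_{q,p}=\big\|t\mapsto\|f(t,\cdot)\|_{\tilde L^p}\big\|_{L^q(0,T)} .
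\]
Thus $\|f\|_{q,p}$ is at most the norm of $f$ in $L^q([0,T];L^p(\R^d))$.

$\bullet$ $\V$ is the space of continuous functions $\varphi:[0,T]\to\R^d$ of bounded variation. We write $\Var_I(\varphi)$ for the variation on an interval $I$, and $\Var=\Var_{[0,T]}$. Put $\|\varphi\|_\V=|\varphi_0|+\Var(\varphi)$ and $\V_R=\{\varphi:\|\varphi\|_\V\le R\}$.

$\bullet$ For each realization of $B$, the Picard map is
\[
(\Gamma_x\varphi)_t=x+\int_0^tb(s,B_s+\varphi_s)\,ds,
\]
whenever the integral converges absolutely. Hence $\hat X^{(n)}=B+\Gamma_x^n\varphi$ with $\varphi\equiv x$. A path $X$ solves (\ref{sde}) if and only if $X-B$ is a fixed point of $\Gamma_x$ in $\V$.

$\bullet$ Suprema of Borel functionals over $x$ and over $\V_R$ are universally measurable, so they are random variables on our complete probability space.

$\bullet$ \emph{Smooth} means bounded, with bounded derivatives of all orders in $(t,x)$. Constants $C$ may change from line to line. They never depend on $n$, and they depend on a smooth drift only through an upper bound for the norm in the theorem being proved.

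\subsection{Main results}\label{sec1.2}
The first result concerns drifts with no spatial regularity.

\begin{theorem}\label{thm1}
Let $p\in(d\vee2,\infty]$ and $q\in(2,\infty]$ satisfy $d/p+2/q\le1$. Let $\|b\|_{q,p}<\infty$, and put
\[
\gamma=\frac12\Big(1-\frac dp\Big).
\]
There is an event of probability one on which the following hold.

(i) For every $x\in\R^d$, the map $\Gamma_x$ sends $\V$ into $\V$ and has exactly one fixed point $\varphi^x$.

(ii) For every $R\ge1$, $\eps>0$ and $n\ge1$,
\begin{equation}\label{main}
\sup_{|x|\le R}\ \sup_{\varphi\in\V_R}\|\Gamma_x^n\varphi-\varphi^x\|_\infty\le K_{R,\eps}\,(n!)^{-\gamma+\eps},
\end{equation}
where $K_{R,\eps}$ is finite and does not depend on $n$.

Moreover, $\|K_{R,\eps}\|_{L^r}\le C(d,p,q,T,R,\eps,r,\|b\|_{q,p})$ for every $r<\infty$.
\end{theorem}

\begin{remark}\label{rem1}
In particular, the iterates (\ref{picard}) converge to $X=B+\varphi^x$ almost surely and in every $L^r(\Omega)$. If $b$ is bounded, one iteration sends every Borel initial guess into a fixed ball of $\V$. In that case (\ref{main}) holds with $\gamma=1/2$ and with the supremum taken over all Borel functions $\varphi$.

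The process $X$ is adapted, being the limit of (\ref{picard}). Strong existence and path-by-path uniqueness are therefore by-products. The proof does not use any well-posedness theorem for singular SDEs.
\end{remark}

The same method strengthens \cite[Theorem 1.5]{WHLY1} to a path-by-path statement in the supremum norm, with an exponent that does not depend on $q$.

\begin{theorem}\label{thm2}
Let $b\in L^q([0,T];\mathcal C_b^\alpha(\R^d;\R^d))$ with $\alpha\in(0,1)$ and $q\in(2/(1+\alpha),\infty]$. Then the conclusions of Theorem \ref{thm1} hold with $\gamma=(1+\alpha)/2$. The constants depend on $\alpha$ and on the norm of $b$ in this space, instead of on $p$ and $\|b\|_{q,p}$.
\end{theorem}

\begin{remark}\label{rem2}
Since $L^p$ scales like $\mathcal C^{-d/p}$, both theorems give the exponent $(1+\alpha)/2$ at regularity $\alpha$. The classical rate $1/n!$ corresponds to $\alpha=1$. Theorem \ref{thm1} cannot hold at $(p,q)=(d,\infty)$, where Luo and Zhao \cite{LZ} found a drift with no strong solution. Our proofs do not cover the other endpoint $(p,q)=(\infty,2)$, nor the critical H\"older case $q=2/(1+\alpha)$.
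\end{remark}

The last result shows that the exponents cannot be increased.

\begin{theorem}\label{thm3}
Let $T=1$ and $x=0$.

(i) Let $d\vee2<p<\infty$ and $d/p+2/q=1$. There is $b\in L^q([0,1];L^p(\R^d;\R^d))$ such that
\[
\lim_{n\to\infty}\frac{\log\|X-\hat X^{(n)}\|_\infty}{\log n!}=-\frac12\Big(1-\frac dp\Big)\quad\text{almost surely}.
\]

(ii) Let $\alpha\in[0,1)$. There is a time-independent drift with $|b|\le1$, which belongs to $\mathcal C_b^\alpha$ if $\alpha>0$, such that
\[
\E\sup_{\varphi\in\V_2}\|\Gamma_0^n\varphi-\varphi^0\|_\infty\ge C^{-n}(n!)^{-\frac{1+\alpha}2},\qquad n\ge1 .
\]
\end{theorem}

\subsection{Outline of the proof strategies}\label{sec1.3}
We prove (\ref{main}) for smooth drifts, with uniform constants, and pass to the limit. There are three main ingredients.

The first is a bound for the derivative of one iterate with respect to the initial value of an earlier one. This derivative is an iterated integral
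\[
\int_{t_1<\dots<t_m}\nabla b(t_m,Y^m_{t_m})\cdots\nabla b(t_1,Y^1_{t_1})\,dt_1\cdots dt_m .
\]
When all $Y^i$ are the same Brownian motion, such integrals were estimated in \cite{Dav,RZ}. Here they are different processes that share their noise. We use a multilinear version of the Zvonkin transformation, or It\^o--Tanaka trick \cite{Zvo,FGP}. In the Duhamel series for the gradient of that transformation, each factor $b$ receives its own space variable, and the heat semigroup acts along the diagonal only. This removes every derivative of $b$ (Lemma \ref{lem3}).

The second ingredient handles non-adapted guesses. We regard the first $n$ iterates as one trajectory in $(\R^d)^{n+1}$ and give the $k$-th coordinate the weight $\lambda^k$, with $\lambda$ slightly below $n^\gamma$. On a short interval we approximate each coordinate by a function of a fixed number of preceding coordinates. Uniform estimates for these functions cost only a polynomial factor. A deterministic bisection argument, modelled on Davie's treatment of rough equations \cite{Dav2}, shows that the weighted norm grows by at most a constant factor on each interval where those estimates hold at all scales.

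The third ingredient is that $O(n)$ such intervals cover $[0,T]$, in the sense of exponential moments. Counting intervals in this way is in the spirit of \cite{CLL}. On the critical line the required estimates can fail from an individual starting point, so we multiply operator norms on $L^2(\R^d)$ instead of conditional probabilities. The outcome is an error $C^n\lambda^{-n}$ near a random starting point. The decay is fast enough to give uniformity in the starting point.

\section{Useful lemmas}\label{sec2}
By Brownian scaling we take $T=1$ in the rest of the paper. If $p=\infty$ in Theorem \ref{thm1}, we replace $p$ by a large finite number, which changes $\gamma$ by an arbitrarily small amount. We then lower $q$ to its critical value. So in Sections \ref{sec2} and \ref{sec3} we assume
\[
2<p,q<\infty,\qquad d/p+2/q=1,\qquad\gamma=1/q .
\]

For $0<\sigma<p\wedge q$ let
\[
\|f\|_{(\sigma)}=\sup_z\|f\|_{L^{q/\sigma}([0,1];L^{p/\sigma}(D(z,1)))} .
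\]
Then $\|f\|_{(1)}\le\|f\|_{q,p}$ and $\|fh\|_{(\sigma+\sigma')}\le\|f\|_{(\sigma)}\|h\|_{(\sigma')}$. Also $\|f\|_{(\sigma')}\le C\|f\|_{(\sigma)}$ for $\sigma'\ge\sigma$. For $u=(t,y)$ put $|u|_*=|t|^{1/2}+|y|$ and
\[
k_\theta(u)=|u|_*^{\theta-d-2}e^{-|u|_*},\qquad
\I_\theta f(t,x)=\int_0^1\!\!\int_{\R^d}k_\theta(s-t,y)f(s,x+y)\,dy\,ds .
\]
For $0<t\le1$ and $i=0,1,2$ we have $|\nabla^ig_t(y)|\le Ck_{2-i}(t,y)$.

\begin{lemma}\label{lem1}
Let $0<\theta\le2$ and $\theta<\sigma<p\wedge q$.

(i) $\|\I_\theta f\|_{(\sigma-\theta)}\le C\|f\|_{(\sigma)}$.

(ii) If $p/\sigma<r<\infty$ and $\sigma<\theta+d/r$, then $\|\I_\theta f(0,\cdot)\|_{\tilde L^r}\le C\|f\|_{(\sigma)}$.

(iii) If $f$ is smooth, $\tau\le1$ and $V(t)=\int_t^\tau P_{s-t}f(s)\,ds$, then $\|1_{[0,\tau]}\nabla^2V\|_{(1)}\le C\|f\|_{(1)}$.
\end{lemma}

\begin{proof}
On $D(z,1)$, the part of $f$ outside $D(z,2)$ contributes a bounded function with the required bound, because the kernels decay exponentially. For the remaining part we may use global norms. For $v>1$,
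\[
\|k_\theta(t,\cdot)\|_{L^v(\R^d)}\le C|t|^{\frac\theta2-1-\frac d2(1-\frac1v)} .
\]
For (i) take $1-1/v=\theta/p$. The power of $|t|$ is then $-1+\theta/q$. Apply Young's inequality in space and the Hardy--Littlewood--Sobolev inequality in time. For (ii) take $1-1/v=\sigma/p-1/r$. The power exceeds $-1+\sigma/q$, so H\"older's inequality in time applies. Part (iii) follows from the maximal regularity estimate $\|\nabla^2V\|_{L^q_tL^p_x}\le C(d,p,q)\|f\|_{L^q_tL^p_x}$, which holds for $1<p,q<\infty$ \cite{Kry01}.
\end{proof}

In the next two lemmas, $W$ is a Brownian motion on $[0,1]$ with respect to some filtration, and $W_0$ has law $N(x,\Id)$. The constants do not depend on $x$.

\begin{lemma}\label{lem2}
(i) For every $j\in\mathbb N$ there is $\epsilon>0$ such that $\|\int_0^1G(t,W_t)\,dt\|_{L^j}\le C\|G\|_{(2+\epsilon)}$ for all Borel $G\ge0$.

(ii) For every $\theta>0$, $\ \E\exp\big(\theta\int_0^1|b(t,W_t)|^2dt\big)\le C(\theta,\|b\|_{q,p})$.

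(iii) Let $Y_t=z+W_t+\int_0^t\beta_s\,ds$ with $z\in\R^d$ and $\beta$ bounded and progressive. For every Borel functional $F\ge0$,
\[
\E F(Y)\le\big(\E F(z+W)^2\big)^{1/2}\Big(\E e^{3\int_0^1|\beta_t|^2dt}\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
For $G_1,\dots,G_j\ge0$, the Markov property gives
\begin{equation}\label{kh}
\E\int_{t_1<\dots<t_j}\prod_iG_i(t_i,W_{t_i})\,dt_i\le C^j\big\|\I_2(G_1\I_2(G_2\cdots\I_2G_j))(0,\cdot)\big\|_{\tilde L^p}.
\end{equation}
Fix $0<\epsilon_0<\min\{d/p,(p\wedge q)-2\}$. For (i), take $\epsilon=\epsilon_0/j$. By Lemma \ref{lem1}(i), the map $v\mapsto\I_2(Gv)$ raises the index of the norm by $\epsilon$. Apply Lemma \ref{lem1}(ii) to the outermost $\I_2$.

For (ii), use instead $\|\I_2(Gv)\|_{(\epsilon_0)}\le C\|G\|_{(2)}\|v\|_{(\epsilon_0)}$, starting from $v=1$. This bounds (\ref{kh}) by $C_1^j\prod_i\|G_i\|_{(2)}$, with $C_1$ independent of $j$. Divide $[0,1]$ into $N$ intervals $I$ with $\|1_Ib\|_{q,p}\le N^{-1/q}\|b\|_{q,p}$. There are at most $2^{N+j}$ ways to place $j$ ordered times in them. Hence
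\[
\frac1{j!}\E\Big(\int_0^1|b(t,W_t)|^2dt\Big)^j\le2^N\big(2C_1N^{-2/q}\|b\|_{q,p}^2\big)^j .
\]
Choose $N$ large and sum the exponential series.

For (iii), let $\mathcal D=\exp(\int\beta\cdot dW+\frac12\int|\beta|^2dt)$. Under $\mathcal D^{-1}d\PP$, the process $Y$ has the law of $z+W$. By the Cauchy--Schwarz inequality, $\E F(Y)\le(\E F(z+W)^2)^{1/2}(\E\mathcal D)^{1/2}$ and $\E\mathcal D\le(\E e^{3\int|\beta|^2dt})^{1/2}$.
\end{proof}

The following estimate is the analytic core of the paper.

\begin{lemma}\label{lem3} \textbf{(Iterated integrals along different paths)}
For $i=1,\dots,m$ let $Y^i_t=z_i+W_t+\int_0^t\beta^i_s\,ds$, where $z_i\in\R^d$, the process $\beta^i$ is bounded and progressive, and $\E\exp(3\int_0^1|\beta^i_t|^2dt)\le C_*$. For a smooth vector field $f$ define
\[
J_0=\Id,\qquad J_k(t)=\int_0^t\nabla f(s,Y^k_s)J_{k-1}(s)\,ds .
\]
Then for every $r<\infty$,
\[
\sup_{\tau\le1}\|J_m(\tau)\|_{L^r}\le C(d,p,q,m,r,C_*)\,\|f\|_{q,p}^m .
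\]
\end{lemma}

\begin{proof}
By homogeneity we assume $\|f\|_{q,p}=1$. We argue by induction on $m$, for all $r$ at once. The case $m=0$ is trivial. Fix $\tau\le1$. Functions on $[0,\tau]$ are extended by zero when norms are taken.

\smallskip
\textbf{Step 1:} The transformation. For $\bx=(x_1,\dots,x_m)$ and $y\in\R^d$ write $\bx+y=(x_1+y,\dots,x_m+y)$. Let $\nabla_i$ be the gradient in $x_i$, and let $\mathsf D=\sum_i\nabla_i$ be the gradient along the diagonal. Put $f_k(t,\bx)=f(t,x_k)$. Define matrix-valued functions on $[0,\tau]\times(\R^d)^m$ by $M_m=\Id$ and
\begin{equation}\label{defM}
M_{k-1}(t,\bx)=\mathsf D\int_t^\tau\!\!\int_{\R^d}g_{s-t}(y)\,(M_kf_k)(s,\bx+y)\,dy\,ds,\qquad k=m,\dots,1 .
\end{equation}
These functions are smooth. The function $M_{k-1}$ depends only on $t,x_k,\dots,x_m$, vanishes at $t=\tau$, and satisfies
\[
\big(\partial_t+\tfrac12\mathsf D\cdot\mathsf D\big)M_{k-1}=-M_k\nabla f(t,x_k)-(\mathsf DM_k)f_k .
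\]
Here $(\mathsf DM_k)f_k$ is the matrix whose $j$-th column is $(\mathsf D_jM_k)f_k$.

All components of $\bY=(Y^1,\dots,Y^m)$ have the same martingale part. So the second-order operator in It\^o's formula for $\bY$ is $\frac12\mathsf D\cdot\mathsf D$. Apply that formula to $\sum_{k=0}^mM_k(t,\bY_t)J_k(t)$. The terms containing $\nabla f$ cancel, and we obtain
\begin{equation}\label{ito}
J_m(\tau)=M_0(0,\bY_0)+\sum_{k=0}^{m-1}\int_0^\tau\Big[\mathsf DM_k\cdot dW_t+\Big(\sum_i\beta^i_t\cdot\nabla_iM_k-(\mathsf DM_{k+1})f_{k+1}\Big)dt\Big]J_k(t),
\end{equation}
with the coefficients evaluated at $(t,\bY_t)$.

\smallskip
\textbf{Step 2:} Pointwise bounds. We have no control of the joint law of $\bY$, so we dominate the coefficients by functions of one variable. Say that $F(t,\bx)$ has \emph{order} $\sigma\in[0,2]$ if, for every sufficiently small $\epsilon>0$, there is $h\ge0$ with
\[
|F(t,\bx)|\le\max_ih(t,x_i)\quad\text{everywhere},\qquad\|h\|_{(\sigma+\epsilon)}\le C(d,p,q,m,\epsilon).
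\]
Let $\I_\theta$ act on such functions along the diagonal, that is, with $\bx+y$ in place of $x+y$. There are two rules.

\smallskip
(a) Orders add under multiplication, as long as their sum is at most $2$.

(b) $\I_\theta$ sends order $\sigma\ge\theta$ to order $\sigma-\theta$.

\smallskip\noindent
Rule (a) follows from Young's inequality $uv\le u^{(s+s')/s}+v^{(s+s')/s'}$ and the identity $\|h^c\|_{(cs)}=\|h\|_{(s)}^c$. Rule (b) follows from Lemma \ref{lem1}(i). Constants have order $0$, and $f_k$ has order $1$. Since
\begin{equation}\label{M0}
|M_{k-1}|\le C\,\I_1(|M_k||f_k|),
\end{equation}
every $M_k$ has order $0$.

The kernel $\kappa(t,y)=1_{t>0}\nabla g_t(y)$ satisfies, for $u,u'\in[-1,1]\times\R^d$,
\[
|\kappa(u)-\kappa(u')|\le C|u-u'|_*^{1/2}\big(k_{1/2}(u)+k_{1/2}(u')\big).
\]
Indeed, if $|u-u'|_*\ge|u|_*/2$, then $|u|_*,|u'|_*\le3|u-u'|_*$ and we use $|\kappa|\le Ck_1$. Otherwise we use the mean value theorem and the bound $|\nabla\kappa(v)|+|v|_*|\partial_t\kappa(v)|\le C|v|_*^{-d-2}e^{-2|v|_*}$. Put $H_m=0$ and $H_{k-1}=\I_{1/2}(|M_k||f_k|)$. These functions have order $1/2$, and
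\begin{equation}\label{haj}
|M_k(s,\bx+y)-M_k(t,\bx)|\le C|(s-t,y)|_*^{1/2}\big(H_k(t,\bx)+H_k(s,\bx+y)\big).
\end{equation}

Apply $\mathsf D$ to (\ref{defM}) and move both derivatives onto $g_{s-t}$. Then add and subtract $M_k(t,\bx)$ inside the integral. With $V$ as in Lemma \ref{lem1}(iii), estimate (\ref{haj}) gives
\[
|\mathsf DM_{k-1}|\le C\Big(|M_k|\,|\nabla^2V(t,x_k)|+H_k\,\I_{1/2}|f_k|+\I_{1/2}(H_k|f_k|)\Big).
\]
Each term on the right has order $1$.

Finally, $\nabla_iM_{k-1}=0$ for $i<k$, while
\[
|\nabla_iM_{k-1}|\le C\,\I_1(|\nabla_iM_k||f_k|)\quad(i>k),\qquad
\nabla_kM_{k-1}=\mathsf DM_{k-1}-\sum_{i>k}\nabla_iM_{k-1}.
\]
The last identity is what allows us to avoid differentiating $f$. By downward induction on $k$, every $\nabla_iM_k$ has order $1$.

\smallskip
\textbf{Step 3:} Moments. Let $r\ge p$ be an integer. Each $Y^i_0$ is Gaussian with identity covariance. So (\ref{M0}) and Lemma \ref{lem1}(ii) give $\|M_0(0,\bY_0)\|_{L^r}\le C$.

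The function $Q=\sum_k|f_k|+\sum_{i,k}|\nabla_iM_k|$ has order $1$. Take $\epsilon$ from Lemma \ref{lem2}(i) with $j=4r$, and let $0<\delta<\epsilon$. Then $Q^{2+\delta}\le\sum_iG(t,x_i)$ for some $G$ with $\|G\|_{(2+\epsilon)}\le C$. By Lemma \ref{lem2}(i) and (iii), the random variable $\Theta=\|Q(\cdot,\bY_\cdot)\|_{L^{2+\delta}(0,\tau)}$ satisfies $\|\Theta\|_{L^{4r}}\le C$.

Let $1/v=1/2-1/(2+\delta)$. The Burkholder--Davis--Gundy and H\"older inequalities, applied to (\ref{ito}), yield
\[
\|J_m(\tau)\|_{L^r}\le C+C\Big\|\Theta\Big(1+\Theta+\sum_i\|\beta^i\|_{L^2(0,1)}\Big)\Big\|_{L^{2r}}\sum_{k<m}\ \sup_{t\le1}\|J_k(t)\|_{L^{v\vee2r}} .
\]
The right side is bounded, by the induction hypothesis.
\end{proof}

We shall use intervals adapted to a function $0\le a\in L^q(0,1)$. Let $\Lambda(t)=\int_0^t(1+a(s)^q)\,ds$. The \emph{dyadic intervals of level $l$} are the $2^l$ intervals
\begin{equation}\label{dyadic}
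I=\Lambda^{-1}\big([i2^{-l}\Lambda(1),(i+1)2^{-l}\Lambda(1)]\big),\qquad 0\le i<2^l .
\end{equation}
Each satisfies $|I|+\int_Ia^q=2^{-l}\Lambda(1)$. We write $l(I)$ for the level of $I$.

The last lemma shows that $\Gamma_x$ is defined on all of $\V$. Its proof follows the averaging arguments of \cite{Dav,Sha,CG,ALL}.

\begin{lemma}\label{lem4}
For a Borel function $f$ let $S_R(f)=\sup_{\varphi\in\V_R}\int_0^1|f(t,B_t+\varphi_t)|\,dt$. For $R\ge1$ and $r<\infty$,
\[
\|S_R(f)\|_{L^r}\le C(d,p,q,r)\,R^{1-\gamma/4}\|f\|_{q,p}.
\]
\end{lemma}

\begin{proof}
We may assume $r\ge4d/\gamma$ and $f\ge0$. First let $f$ be smooth with $\|f\|_{q,p}=1$, and use (\ref{dyadic}) with $a(t)=\|f(t)\|_{\tilde L^p}$. Put $A_I(z)=\int_If(t,B_t+z)\,dt$. Apply Lemma \ref{lem2}(i), and Lemma \ref{lem3} with $m=1$ and $\beta^1=0$, to $f$ multiplied by smooth approximations of $1_I$. This gives, for every $x$,
\[
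\E\int_{D(x,1)}\big(|A_I(z)|^r+|\nabla A_I(z)|^r\big)dz\le C2^{-\gamma rl(I)} .
\]
Let $\nu=1-\gamma/2$. Let $K_l$ be the largest of the norms $\|A_I\|_{\mathcal C^\nu(D(0,R))}$ over the intervals of level $l$. By the Sobolev embedding, $\|K_l\|_{L^r}\le CR^{d/r}2^{l/r-\gamma l}$.

For $\varphi\in\V_R$ put $\Sigma_l=\sum A_{[s,t]}(\varphi_s)$, summed over the intervals of level $l$. Then $\Sigma_l\to\int_0^1f(t,B_t+\varphi_t)\,dt$ and $\Sigma_0\le K_0$. By concavity, $|\Sigma_l-\Sigma_{l-1}|\le K_l2^{l(1-\nu)}R^\nu$. Summing over $l$ proves the bound for smooth $f$.

The bound extends to continuous compactly supported $f$ by uniform approximation, and to lower semicontinuous $f$ by monotone convergence. Let $f$ be bounded, Borel and compactly supported. By the Vitali--Carath\'eodory theorem it has lower semicontinuous majorants that converge to it in $L^1$, are uniformly bounded, and vanish outside a fixed bounded set. They also converge in $\|\cdot\|_{q,p}$, so the bound holds for $f$. Monotone convergence gives the general case.
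\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}
Fix $R\ge1$. The proof has six steps.

\smallskip
\textbf{Step 1:} Reduction to smooth drifts. Applying Lemma \ref{lem4} at the radii $2^i$ shows that $K_0=\sup_{v\ge1}v^{-1+\gamma/8}S_v(b)$ has all moments. So has
\[
U=4(R+1)+(4K_0)^{8/\gamma}.
\]
We have $R+1+S_v(b)\le v/2$ for $v\ge U$. Thus, almost surely, every $\Gamma_x$ maps $\V$ into $\V$. For $|x|\le R+1$, moreover,
\begin{equation}\label{ball}
\Gamma_x(\V_U)\subset\V_U,\qquad\text{and every fixed point of $\Gamma_x$ lies in $\V_U$.}
\end{equation}
Define
\[
\Delta_n(b)=\sup\big\{\|\Gamma_x^i\varphi-\Gamma_x^{i'}\varphi'\|_\infty:\ |x|\le R,\ \varphi,\varphi'\in\V_R,\ i,i'\ge n\big\}.
\]
Our aim is to prove that for all $\eps>0$ and $r<\infty$,
\begin{equation}\label{goal}
\|\Delta_n(b)\|_{L^r}\le C\,(n!)^{-\gamma+\eps}.
\end{equation}

It suffices to do so for smooth drifts. Choose smooth $b_j$ with $\|b_j-b1_{D(0,j)}\|_{q,p}\le2^{-j}$. By Lemma \ref{lem4} and the boundedness of Brownian paths, almost surely $S_v(b_j-b)\to0$ for every $v$. Suppose that $\varphi^j\to\varphi$ uniformly within $\V_v$. For every $i$,
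\[
\int_0^1|b(t,B_t+\varphi^j_t)-b(t,B_t+\varphi_t)|\,dt\le2S_v(b-b_i)+\|\nabla b_i\|_\infty\|\varphi^j-\varphi\|_\infty .
\]
Hence $\Gamma_x\varphi^j\to\Gamma_x\varphi$ in $\V$. The same holds if $\varphi^j$ is mapped by the Picard map of $b_j$ instead. By induction, each Picard iterate for $b_j$ converges to the corresponding iterate for $b$. Therefore $\Delta_n(b)\le\liminf_j\Delta_n(b_j)$, and Fatou's lemma transfers (\ref{goal}) to $b$.

Estimate (\ref{goal}) implies the theorem. Indeed, $\sum_n(n!)^{\gamma-2\eps}\Delta_n(b)$ then has all moments. Almost surely it is finite for all integers $R$ and all rational $\eps>0$. Every sequence of iterates is then uniformly Cauchy, with a limit that depends only on $x$. By (\ref{ball}) and the continuity just proved, the limit lies in $\V$ and is a fixed point. It is the only one, since any fixed point can serve as the initial guess. Letting $i'\to\infty$ gives (\ref{main}).

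From now on $b$ is smooth. Since $\Delta_n(b)\le2U$, we may also assume that $n$ is large.

\smallskip
\textbf{Step 2:} Maps of finite range. Fix $\eta\in(0,\gamma/2)$ and put
\[
m=\lceil2/\eta\rceil,\qquad\lambda=n^{\gamma-2\eta},\qquad\epsilon_l=2^{-\eta l}.
\]
Let $l_0$ be the integer with $n\le2^{l_0}<2n$. For large $n$ and $l\ge l_0$,
\begin{equation}\label{par}
\epsilon_l\le\tfrac12,\qquad\epsilon_l^m\le4^{-l},\qquad\lambda2^{-\gamma l}\le\epsilon_l^2 .
\end{equation}
We use the dyadic intervals (\ref{dyadic}) for $a(t)=\|b(t)\|_{\tilde L^p}$, and only those of level at least $l_0$. For $\bz=(z_0,\dots,z_n)\in(\R^d)^{n+1}$ let $|\bz|_\lambda=\max_k\lambda^k|z_k|$.

Given a continuous path $w$, consider the triangular system
\begin{equation}\label{chain}
\dot\zeta^k_t=b(t,w_t+\zeta^{k-1}_t)-b(t,w_t),\qquad1\le k\le n .
\end{equation}
For $I=[s,t]$, let $\Phi_I$ be its solution map from time $s$ to time $t$, with $\zeta^0$ held constant. Let $\pi_k$ set to zero all coordinates of index less than $k-m$, and define
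\[
\Psi_I(\bz)_k=\Phi_I(\pi_k\bz)_k .
\]
Then $\Psi_I(0)=0$, and $\Psi_I(\bz)_k-z_k$ depends only on $z_{k-j}$ for $1\le j\le m\wedge k$.

Call an interval $I$ of level $l$ \emph{good} if, for all $k$, all $\rho\in[1,\lambda^n]$ and all $\bz,\bz'$ with $|\bz|_\lambda,|\bz'|_\lambda\le\rho$,
\begin{equation}\label{good}
\lambda^k|\Psi_I(\bz)_k-\Psi_I(\bz')_k|\le\sum_{j=0}^{m\wedge k}\epsilon_l^j\lambda^{k-j}|z_{k-j}-z'_{k-j}|+4^{-l}\rho .
\end{equation}
Otherwise call it \emph{bad}. This depends only on the restriction of $w$ to $I$. For a good interval and such $\bz,\bz'$,
\begin{equation}\label{lip}
|\Psi_I\bz-\Psi_I\bz'|_\lambda\le(1+2\epsilon_l)|\bz-\bz'|_\lambda+4^{-l}\rho,\qquad|\Psi_I\bz|_\lambda\le3\rho .
\end{equation}
Call $I$ \emph{clean} if it and all its dyadic subintervals are good. Let $N(w)\le\infty$ be the least number of clean intervals that partition $[0,1]$.

Let $I$ be clean, of level $l$, with left and right children $I'$ and $I''$. We claim that if $1\le\rho\le\lambda^n/3$ and $|\bz|_\lambda\le\rho$, then
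\begin{equation}\label{almost}
|\Psi_{I''}\Psi_{I'}\bz-\Psi_I\bz|_\lambda\le C4^{-l}\rho .
\end{equation}
Fix $k$, and put $\by=\Psi_{I'}(\pi_k\bz)$ and $\by'=\Psi_{I'}\bz$. For $j\le k$ we have $\pi_j\pi_k=\pi_k$. So $y_j=\Phi_{I'}(\pi_k\bz)_j$, which vanishes for $j<k-m$. The flow property of $\Phi$ now gives $\Psi_I(\bz)_k=\Psi_{I''}(\by)_k$. The vectors $\pi_k\bz$ and $\bz$ differ only in coordinates below $k-m$. Hence (\ref{good}) for $I'$ yields
\[
\lambda^{k-i}|y_{k-i}-y'_{k-i}|\le(2\epsilon_l^{m-i+1}+4^{-l})\rho,\qquad0\le i\le m\wedge k .
\]
Insert this in (\ref{good}) for $I''$, with radius $3\rho$. The resulting bound is $C(\epsilon_l^{m+1}+4^{-l})\rho$, and (\ref{almost}) follows from (\ref{par}).

\smallskip
\textbf{Step 3:} A deterministic bound. Let $\bZ=(Z^0,\dots,Z^n)$ solve (\ref{chain}) on $[0,1]$, where now $Z^0\in\V$ is arbitrary. Let $v\ge1+|\bZ_0|_\lambda+\Var(Z^0)$. We show that there is $C_0=C_0(\eta)$ such that, for large $n$,
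\begin{equation}\label{det}
3C_0^{N(w)}v\le\lambda^n\quad\Longrightarrow\quad\sup_{t\le1}|\bZ_t|_\lambda\le C_0^{N(w)}v .
\end{equation}

For $I=[s,t]$ put $e_I=|\bZ_t-\Psi_I\bZ_s|_\lambda$. Suppose that $I$ is clean, of level $l$, and that $|\bZ|_\lambda\le\rho$ on $I$, with $1\le\rho\le\lambda^n/3$. Let $u$ be the common endpoint of $I'$ and $I''$. Then
\[
\bZ_t-\Psi_I\bZ_s=(\bZ_t-\Psi_{I''}\bZ_u)+(\Psi_{I''}\bZ_u-\Psi_{I''}\Psi_{I'}\bZ_s)+(\Psi_{I''}\Psi_{I'}\bZ_s-\Psi_I\bZ_s).
\]
By (\ref{lip}) and (\ref{almost}), $e_I\le(1+2\epsilon_l)(e_{I'}+e_{I''})+C4^{-l}\rho$. The product $\prod_l(1+2\epsilon_l)$ is finite, so iterating down to level $l'$ gives
\[
e_I\le C\sum_{J\subset I,\ l(J)=l'}e_J+C4^{-l}\rho .
\]
For $J=[s',t']$, coordinate $0$ of $\bZ_{t'}-\Psi_J\bZ_{s'}$ is $Z^0_{t'}-Z^0_{s'}$. The other coordinates are $o(|J|)$, uniformly as $l'\to\infty$, because $b$ is Lipschitz and $\bZ$ is uniformly continuous. Hence $e_I\le C(\Var_I(Z^0)+4^{-l}\rho)$. Together with (\ref{lip}), this gives
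\begin{equation}\label{onestep}
|\bZ_t|_\lambda\le(1+2\epsilon_l)|\bZ_s|_\lambda+C\big(\Var_I(Z^0)+4^{-l}\rho\big).
\end{equation}

Now let $I=[s,t]$ be any clean interval, and let $t'\in I$ be a dyadic endpoint. The interval $[s,t']$ is a union of consecutive clean intervals of distinct levels. So if $|\bZ|_\lambda\le\rho$ on $[s,t']$, then (\ref{onestep}) gives
\begin{equation}\label{manysteps}
|\bZ_{t'}|_\lambda\le C_1\big(|\bZ_s|_\lambda+\Var(Z^0)+4^{-l_0}\rho\big),
\end{equation}
with $C_1=C_1(\eta)\ge1$. Put $C_0=4C_1$, and take $n$ so large that $C_14^{-l_0}\le1/4$.

Let $I$ be the $i$-th interval of a partition into $N(w)$ clean intervals. Assume inductively that $|\bZ_s|_\lambda\le C_0^{i-1}v$, and take $\rho=C_0^iv$. Before $|\bZ|_\lambda$ first reaches $\rho$ on $I$, (\ref{manysteps}) bounds it by $3\rho/4$ at all dyadic endpoints. By continuity it does not reach $\rho$. This proves (\ref{det}).

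\smallskip
\textbf{Step 4:} Bad intervals are rare. Let $I=[s,s+h]$ have level $l$. Let $w$ be a Brownian motion on $I$ such that $w_s$ has law $N(x,h\,\Id)$. We claim that for deterministic $\bz$ and $1\le j\le m\wedge k$,
\begin{equation}\label{der}
\big\|\nabla_{z_{k-j}}\Psi_I(\bz)_k\big\|_{L^r}\le C2^{-\gamma lj},\qquad r<\infty,
\end{equation}
uniformly in $x$, $\bz$, $k$ and $I$.

Rescale by putting $W_t=h^{-1/2}w_{s+ht}$ and $\tilde b(t,y)=h^{1/2}b(s+ht,h^{1/2}y)$ for $t\in[0,1]$. Rescale $\zeta$ in the same way as $w$. The derivative in (\ref{der}) is unchanged. Since $h\le1$ and the exponents are critical,
\[
\|\tilde b\|_{q,p}\le\Big(\int_Ia^q\Big)^{1/q}\le C2^{-\gamma l}.
\]
Let $\zeta$ be the rescaled solution with data $\pi_k\bz$, and put $Y^i=W+\zeta^i$. For $i=(k-m)\vee0$ the process $Y^i$ has no drift. For larger $i$ its drift is $\beta^i_t=\tilde b(t,Y^{i-1}_t)-\tilde b(t,W_t)$. Use Lemma \ref{lem2}(ii) and (iii) successively, at most $m$ times. This gives $\E\exp(\theta\int_0^1|\beta^i_t|^2dt)\le C(\theta)$ for all $\theta$ and all these $i\le k$. Differentiating (\ref{chain}) shows that the derivative in (\ref{der}) is the integral $J_j(1)$ of Lemma \ref{lem3}, for $f=\tilde b$ and the paths $Y^{k-j},\dots,Y^{k-1}$. This proves (\ref{der}).

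Using only (\ref{der}), we now deduce that for every $A>0$,
\begin{equation}\label{rare}
\PP(I\text{ is bad})\le C_A2^{-Al}.
\end{equation}
Fix $k\ge1$, and a power of two $\rho\in[1,2\lambda^n]$. There are at most $C2^{3l}$ such pairs. Consider
\[
F(u)=\lambda^k(\Psi_I(\bz)_k-z_k)/\rho
\]
as a function of the variables $u_j=\lambda^{k-j}z_{k-j}/\rho$, $1\le j\le m\wedge k$, each in the closed unit ball. By (\ref{der}) and (\ref{par}), $\|\nabla_{u_j}F(u)\|_{L^r}\le C\epsilon_l^{2j}$. For fixed $u$ and $u'$, Markov's inequality then shows that
\begin{equation}\label{pair}
|F(u)-F(u')|\le\sum_j\epsilon_l^j|u_j-u_j'|
\end{equation}
fails with probability at most $C\epsilon_l^r$. For $r\ge2md$, Morrey's inequality shows that the $1/2$-H\"older seminorm of $F$ exceeds $1$ with probability at most $C\epsilon_l^r$.

Take a $2^{-8l}$-net of the domain of $F$ with at most $C2^{8mdl}$ points. Suppose that (\ref{pair}) holds on the net and that the seminorm is at most $1$. Then (\ref{pair}) holds everywhere, up to an additive error $4\cdot2^{-4l}$. If this happens for every pair $(k,\rho)$, rounding a general radius up to a power of two gives (\ref{good}). Hence $\PP(I\text{ is bad})\le C2^{(3+16md-\eta r)l}$, and (\ref{rare}) follows by taking $r$ large.

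\smallskip
\textbf{Step 5:} Counting clean intervals. Let $W$ be a Brownian motion on $[0,1]$ with $W_0$ of law $N(0,\Id)$, and take $w=W$. For $I=[s,s+h]$ define
\[
T_If(x)=\E\big[1_{\{I\text{ is bad}\}}f(W_{s+h})\,\big|\,W_s=x\big],\qquad p_I=T_I1 .
\]
Estimate (\ref{rare}) says that $\|P_hp_I\|_\infty\le C_A2^{-Al(I)}$. By the Cauchy--Schwarz inequality and the symmetry of $P_h$,
\[
\int|T_If|^2dx\le\int p_I\,P_h(f^2)\,dx=\int f^2P_hp_I\,dx\le C_A2^{-Al(I)}\int f^2dx .
\]
Let $\mathcal S$ be a finite family of non-overlapping dyadic intervals, and let $\mathcal B_{\mathcal S}$ be the event that all of them are bad. The heat semigroup is a contraction on $L^2(\R^d)$, so the Markov property gives
\[
\E\big[1_{\mathcal B_{\mathcal S}}e^{-|W_1|}\big]\le\|g_1\|_{L^2(\R^d)}\|e^{-|\cdot|}\|_{L^2(\R^d)}\prod_{I\in\mathcal S}\|T_I\|_{L^2\to L^2}.
\]
Also $\PP(\mathcal B_{\mathcal S})^2\le\E[1_{\mathcal B_{\mathcal S}}e^{-|W_1|}]\,\E e^{|W_1|}$. Since $A$ is arbitrary, we conclude that for every $A$,
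\begin{equation}\label{prod}
\PP(\mathcal B_{\mathcal S})\le C\prod_{I\in\mathcal S}C_A2^{-Al(I)}.
\end{equation}

In particular, almost surely only finitely many intervals are bad. Let $\mathcal S_*$ consist of those that are minimal under inclusion. They do not overlap. Every interval that is not clean contains a member of $\mathcal S_*$, so there are at most $\sum_{I\in\mathcal S_*}l(I)$ such intervals. Start from the partition of level $l_0$ and bisect until every interval is clean. This shows that $N(W)\le2n+\sum_{I\in\mathcal S_*}l(I)$. Summing (\ref{prod}) over the possible values of $\mathcal S_*$ gives, for every $\theta>0$,
\begin{equation}\label{count}
\E e^{\theta N(W)}\le Ce^{2\theta n}\prod_{l\ge l_0}\big(1+C_A2^{-Al}e^{\theta l}\big)^{2^l}\le C(\theta)e^{2\theta n},
\end{equation}
provided that $A$ is chosen large in terms of $\theta$.

Let $\xi$ have law $N(0,\Id)$ and be independent of $B$. Let $X^\xi$ be the solution of (\ref{sde}) started at $\xi$, which exists because $b$ is smooth. Relative to the law of $W$, the law of $X^\xi$ has density $\exp(\int b(t,W_t)\cdot dW_t-\frac12\int|b(t,W_t)|^2dt)$. The second moment of this density is at most $(\E e^{6\int|b(t,W_t)|^2dt})^{1/2}\le C$, by Lemma \ref{lem2}(ii). The Cauchy--Schwarz inequality and (\ref{count}) give
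\begin{equation}\label{countX}
\E e^{\theta N(X^\xi)}\le C(\theta)e^{2\theta n},\qquad\theta>0 .
\end{equation}

\smallskip
\textbf{Step 6:} Conclusion. Let $|x|\le R$, $|x-\xi|\le\lambda^{-n}$ and $\varphi\in\V_U$. The functions
\[
Z^k=B+\Gamma_x^k\varphi-X^\xi,\qquad0\le k\le n,
\]
solve (\ref{chain}) with $w=X^\xi$. By (\ref{ball}), $\|Z^k\|_\V\le2U$. For $k\ge1$ we have $Z^k_0=x-\xi$. So we may take $v=5U$ in Step 3. If the hypothesis of (\ref{det}) holds, we use its conclusion. Otherwise we use $\|Z^n\|_\infty\le2U$ together with $1<15UC_0^{N(X^\xi)}\lambda^{-n}$. In both cases
\[
\|Z^n\|_\infty\le30\,U^2C_0^{N(X^\xi)}\lambda^{-n}.
\]
Twice the right side therefore bounds the diameter of $\Gamma_x^n(\V_U)$ whenever $\xi\in D(x,\lambda^{-n})$. That diameter does not depend on $\xi$, and $\xi$ falls in this ball with probability at least $\lambda^{-nd}/C$. Moreover, $\Gamma_x^i(\V_R)\subset\Gamma_x^n(\V_U)$ for $i\ge n$. Integrating over $\xi$, and then taking the supremum over $x$, we get
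\[
\Delta_n(b)^r\le C\lambda^{nd-nr}\,\E\big[U^{2r}C_0^{rN(X^\xi)}\,\big|\,B\big].
\]
By (\ref{countX}),
\[
\|\Delta_n(b)\|_{L^r}\le C\,C_0^{2n}\,n^{-(\gamma-2\eta)(1-d/r)n}.
\]
Since $n^n\ge n!$, taking $\eta$ small and $r$ large proves (\ref{goal}). \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}
Now $\gamma=(1+\alpha)/2$. Lowering $q$ if necessary, we assume $1/\gamma<q\le2$. Put $a(t)=\|b(t)\|_{\mathcal C^\alpha_b}$, and define $\Lambda$ and the dyadic intervals by (\ref{dyadic}).

\smallskip
\textbf{Step 1:} Reduction to (\ref{der}). We have $S_v(b)\le\|a\|_{L^1(0,1)}$ for all $v$. Space-time mollifications $b_j$ of $b$ have no larger norm, and they converge to $b$ in $L^1([0,1];\mathcal C(K))$ for each compact set $K$. Hence $S_v(b_j-b)\to0$. So Step 1 of Section \ref{sec3} applies, and we may assume that $b$ is smooth. Steps 2 and 3 of that section are unchanged.

It remains to prove (\ref{der}) when $w$ solves $dw_t=b(t,w_t)\,dt+dB_t$ on $I$, from an arbitrary deterministic starting point. Indeed, (\ref{rare}) then holds uniformly in that point. The Markov property gives (\ref{prod}) directly for $w=X^\xi$. The count in Step 5 gives (\ref{countX}), and Step 6 finishes the proof.

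Let $\zeta$ solve (\ref{chain}) on $I$ with data $\pi_k\bz$, and put $Y^i=w+\zeta^i$ for $(k-m)\vee0\le i\le k$. Then $dY^i_t=b(t,Y^{i-1}_t)\,dt+dB_t$, where for the lowest index $Y^{i-1}$ means $w$. The next two steps follow the stochastic sewing arguments of \cite{Le,GG,WHLY1}.

\smallskip
\textbf{Step 2:} Conditional regularity. For an adapted process $Y$, let $\mu(Y)$ be the least constant such that $\E^u|Y_v-\E^uY_v|\le\mu(Y)(v-u)^{1/2}$ almost surely, for all $u<v$ in $I$. Suppose that $dY'_t=b(t,Y_t)\,dt+dB_t$, and put $\phi=Y'-B$. Comparing $b(t,Y_t)$ with the $\mathcal F_u$-measurable variable $b(t,\E^uY_t)$ gives
\begin{equation}\label{cond}
\E^u|\phi_v-\E^u\phi_v|\le2\mu(Y)^\alpha(v-u)^{\alpha/2}\int_u^va(t)\,dt .
\end{equation}
Since $\alpha/2+1-1/q>1/2$, it follows that $\mu(Y')\le C+C\mu(Y)^\alpha$. We have $\mu(w)<\infty$ because $b$ is bounded. Taking $Y=Y'=w$ therefore gives $\mu(w)\le C$. By induction, $\mu(Y^i)\le C$.

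\smallskip
\textbf{Step 3:} The integrals of $\nabla b$. Fix one of the processes $Y=Y^i$, put $\phi=Y-B$, and let $L_{u,v}=\int_u^v\nabla b(t,Y_t)\,dt$. For $u<t$ put $t_j=t-2^{-j}(t-u)$ and
\[
c_j=\E^u\nabla b(t,B_t+\E^{t_j}\phi_t).
\]
Then $c_j\to\E^u\nabla b(t,Y_t)$. Recall that $\|\nabla^\ell P_hb(t)\|_\infty\le Ca(t)h^{(\alpha-\ell)/2}$ for $\ell=1,2$. Thus $|c_0|\le Ca(t)(t-u)^{(\alpha-1)/2}$. Conditioning on $\mathcal F_{t_{j+1}}$ and using (\ref{cond}) gives
\[
|c_{j+1}-c_j|\le Ca(t)(t-t_j)^{\alpha-1}\int_{t_j}^ta(s)\,ds .
\]
Summing over $j$, we obtain
\[
|\E^u\nabla b(t,Y_t)|\le Ca(t)\Big[(t-u)^{\frac{\alpha-1}2}+\int_u^t(t-s)^{\alpha-1}a(s)\,ds\Big].
\]
Integrate over $t\in[u,v]$, and put $\delta=\|a\|_{L^q(u,v)}(v-u)^{\gamma-1/q}$. By H\"older's inequality, the first term contributes at most $C\delta$. By Young's convolution inequality, the second contributes at most $C\delta^2$; here we use $1/\gamma<q\le2$. Hence
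\begin{equation}\label{mean}
|\E^uL_{u,v}|\le C(\Lambda(v)-\Lambda(u))^\gamma .
\end{equation}

Divide $[u,v]$ into $2^j$ intervals $[u',v']$ with equal increments of $\Lambda$, and let $\Sigma_j=\sum\E^{u'}L_{u',v'}$. Since $b$ is smooth, $\Sigma_j\to L_{u,v}$ in $L^r(\Omega)$. By (\ref{mean}), $\Sigma_{j+1}-\Sigma_j$ is a sum of $2^j$ martingale differences, each bounded by $C2^{-\gamma j}(\Lambda(v)-\Lambda(u))^\gamma$. As $\gamma>1/2$, the Burkholder--Davis--Gundy inequality gives
\[
\|L_{u,v}\|_{L^r}\le C(\Lambda(v)-\Lambda(u))^\gamma,\qquad r<\infty .
\]

\smallskip
\textbf{Step 4:} The iterated integrals. Reparametrize $I$ onto $[0,1]$ by an affine function of $\Lambda$, and fix $\nu\in(1/2,\gamma)$. By Kolmogorov's theorem, the $\nu$-H\"older seminorm of each process $L^i=\int\nabla b(t,Y^i_t)\,dt$ satisfies $\|[L^i]_\nu\|_{L^r}\le C2^{-\gamma l}$. Young's estimate $[\int F\,dL]_\nu\le C(|F_0|+[F]_\nu)[L]_\nu$ bounds the iterated integral in (\ref{der}) by $C\prod_{i=k-j}^{k-1}[L^i]_\nu$. H\"older's inequality now gives (\ref{der}). \qed

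\section{Proof of Theorem \ref{thm3}}\label{sec5}
In both examples the iterates stay in a region where the drift is affine.

\smallskip
\textbf{Step 1:} Proof of (i). Let $\gamma=1/q$ and $\ell(t)=\log(1/t)$. For small $t>0$ put
\[
c(t)=\frac1{t\,\ell(t)^\gamma(\log\ell(t))^3},\qquad\rho(t)=\sqrt t\,\log\ell(t).
\]
As $t\to0$ we have $tc(t)\to0$ and $t\rho'(t)/\rho(t)\to1/2$. Choose $t_0<e^{-e}$ such that $c\rho\le\rho'/2$ on $(0,t_0]$. Define
\[
b(t,y)=c(t)\,y\,1_{\{0<t\le t_0,\ |y|\le\rho(t)\}}.
\]
Then $\|b(t)\|_{L^p(\R^d)}^q\le Ct^{-1}\ell(t)^{-1}(\log\ell(t))^{-2}$, which is integrable on $(0,t_0]$.

Let $\mathcal Ky(t)=\int_0^tc(s)y_s\,ds$, so that $\mathcal K\rho\le\rho/2$. By the law of the iterated logarithm, almost surely there is a rational $\tau\in(0,t_0]$ with $|B|\le\rho/2$ on $(0,\tau]$. By induction, on that interval $\hat X^{(n)}=\sum_{k\le n}\mathcal K^kB$ and $|\hat X^{(n)}|\le\rho$. So the first coordinate of $X_\tau-\hat X^{(n)}_\tau$ equals
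\[
G_{n,\tau}=\int_0^\tau\Theta_n(s)B^1_s\,ds,\qquad\Theta_n(s)=c(s)\sum_{k\ge n}\frac1{k!}\Big(\int_s^\tau c\Big)^k\ge0 .
\]
For fixed $\tau$, this is a centred Gaussian variable. Let $\sigma_n$ be its standard deviation. For large $n$ and $s\in[e^{-n},2e^{-n}]$ we have $c(s)\ge1$ and
\[
\int_s^\tau c\ge\int_{n/4}^{n/2}\frac{du}{u^\gamma(\log u)^3}\ge\frac{n^{1-\gamma}}{4(\log n)^3}.
\]
Since $\E B^1_sB^1_{s'}=s\wedge s'$, it follows that
\[
\sigma_n\ge e^{-n/2}\int_{e^{-n}}^{2e^{-n}}\Theta_n(s)\,ds\ge\frac{e^{-3n/2}}{n!}\Big(\frac{n^{1-\gamma}}{4(\log n)^3}\Big)^n=(n!)^{-\gamma-o(1)}.
\]
Also $\PP(|G_{n,\tau}|\le\sigma_n/n^2)\le n^{-2}$. Apply the Borel--Cantelli lemma for each rational $\tau$. It gives $\|X-\hat X^{(n)}\|_\infty\ge(n!)^{-\gamma-o(1)}$ almost surely. Theorem \ref{thm1} gives the opposite inequality.

\smallskip
\textbf{Step 2:} Proof of (ii). Let $\chi$ be a smooth vector field supported in $D(0,1)$, with $|\chi|\le1$ and $\chi(y)=y$ for $|y|\le1/2$. Let $e$ be a unit vector, put $x_j=2^{2-j}e$, and define
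\[
b(y)=\sum_{j\ge1}2^{-\alpha j}\chi\big(2^j(y-x_j)\big).
\]
The terms have disjoint supports, so $|b|\le1$. If $\alpha>0$, their $\alpha$-H\"older seminorms are uniformly bounded, and hence $b\in\mathcal C^\alpha_b$.

Given $n$, choose $j$ with $\sqrt n<2^j\le2\sqrt n$. Let $\mathcal A$ be the set of paths that stay within $2^{-j-2}$ of $x_j$ during $[1/2,1]$. The Brownian small ball estimate gives $\PP(B\in\mathcal A)\ge2^{-jd}e^{-C4^j}\ge C^{-n}$. Since $b$ is bounded, Girsanov's theorem gives $\PP(B\in\mathcal A)\le C\,\PP(X\in\mathcal A)^{1/2}$. Thus $\PP(X\in\mathcal A)\ge C^{-n}$.

Put $c=2^{(1-\alpha)j}$ and $\delta=2^{-j-2}e^{-c}$. Take the initial guess $\varphi_t=\varphi^0_t+\delta(t-\frac12)_+e$, which lies in $\V_2$. On the event $\{X\in\mathcal A\}$, induction on $k$ gives
\[
(\Gamma_0^k\varphi-\varphi^0)_t=\delta\,\frac{c^k(t-\frac12)_+^{k+1}}{(k+1)!}\,e .
\]
Indeed, the right side vanishes on $[0,1/2]$ and has size at most $2^{-j-2}$. So during $[1/2,1]$ both paths remain in the ball on which $b(y)=c(y-x_j)$. Therefore
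\[
\E\sup_{\varphi\in\V_2}\|\Gamma_0^n\varphi-\varphi^0\|_\infty\ge C^{-n}\frac{n^{(1-\alpha)n/2}}{n!}\ge C^{-n}(n!)^{-\frac{1+\alpha}2}.
\]
This proves (ii). \qed

\end{document}
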